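\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{lemma}[thm]{\bf Lemma}
\newtheorem{cor}[thm]{\bf Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[thm]{Remark}
\newtheorem{Example}[thm]{Example}

\newcommand{\G}{{\mathcal G}}
\newcommand{\R}{{\mathcal R}}
\newcommand{\calo}{{\mathcal O}}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\rr}{\mathfrak r}
\newcommand{\pp}{{\mathbb P}}
\newcommand{\zz}{{\mathbb Z}}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\grade}{grade}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[Possible depths of the associated graded ring]{The possible depths of the associated graded ring of an ideal}
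\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a Noetherian local ring, let $I$ be an $R$-ideal, and let $\G$ be its associated graded ring. We bound $\depth\G$ from below and from above in terms of the depths of the rings $R/I^j$, the analytic spread of $I$, and the $a^*$-invariant of $\G$. No assumption is made on $R$ or $I$, and the lower bound is optimal. For equimultiple ideals in Cohen-Macaulay rings we determine exactly which combinations of these invariants occur. The results sharpen the estimates of Aberbach, Ghezzi and H\`a. We also show that their hypothesis on the grade of $\G_+$ is precisely what allows a nontrivial estimate in terms of the reduction number.
\end{abstract}
\maketitle

\setcounter{section}{-1}
\section{Introduction}

Let $(R,\m,k)$ be a Noetherian local ring, let $I\subseteq\m$ be an ideal, and let $\G=\bigoplus_{n\ge0}I^n/I^{n+1}$ be the {\it associated graded ring} of $I$. The depth of $\G$ at its homogeneous maximal ideal is usually much harder to compute than the depth of a single ring $R/I^j$. In this paper we study how much the latter depths say about the former.

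We begin with the invariants involved. Let $g$ be the height of $I$ and $\ell$ its analytic spread. The {\it analytic deviation} is $\ell-g$, and $I$ is {\it equimultiple} when $\ell=g$. If $k$ is infinite and $J$ is a minimal reduction of $I$, then $r_J(I)$ is the least $n$ with $I^{n+1}=JI^n$, and the smallest of these numbers is the {\it reduction number} $r=r(I)$. We put
\[
\gamma=\depth_{\G_+}\G,\qquad a=a^*(\G)=\max\{n\mid H^i_{\G_+}(\G)_n\ne0\text{ for some }i\}.
\]
For the invariant $a^*$ see \cite{T99}. If $\rr=\reg\G$ is the Castelnuovo-Mumford regularity, then $a\le \rr-\gamma$. The {\it depth function} of $I$ is
\[
f(j)=\depth R/I^j\quad(j\ge1),\qquad f(j)=\infty\quad(j\le0).
\]
By \cite{Br} it has a constant value $f_\infty$ for $j\gg0$. We write $n_+=\max\{n,0\}$.

Suppose for the moment that $R$ is Cohen-Macaulay with infinite residue field. Extending the Cohen-Macaulay criteria of \cite{JU} and \cite{GNN} and the depth formulas of \cite{CZ}, Ghezzi \cite{Gh} bounded $\depth \G$ from below by means of the first few values of $f$, under assumptions which force $r\le\ell-g+1$. See also \cite{Ni} for filtrations. In the other direction one has $\depth\G\le\ell+\inf f$ for every ideal, by \cite[2.11]{Gh}; see also \cite{P26}. The work closest to ours is that of Aberbach, Ghezzi and H\`a \cite{AGH}, where $r$ is arbitrary. With $t=\min\{f(j)-r+j\mid1\le j\le r\}$, they prove that
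\begin{equation}\label{old}
\depth\G\ge\max\{\gamma,\ \ell+t\}
\end{equation}
(the right side being truncated at $\dim R$) in each of the following cases \cite[1.1, 1.5]{AGH}:
\begin{enumerate}
\item[(A)] $I$ is equimultiple and $\gamma\ge g-1$;
\item[(B)] $I$ has analytic deviation one, $\gamma=g$, and $r(I_\p)<r$ for all primes $\p\supseteq I$ of height $g$.
\end{enumerate}
For an arbitrary ideal they obtain the estimate \cite[2.4]{AGH}
\begin{equation}\label{oldreg}
\depth\G\ge\min\big(\{f(j)\mid 1\le j\le\rr+1\}\cup\{f(j)+j-\rr\mid \rr+2\le j\le\rr+\ell\}\big).
\end{equation}

Our first theorem contains all of these bounds. Call an index $j\ge1$ {\it exposed} if $f(j+i)+i\ge f(j)+2$ for $i=1,\dots,\ell$, and set
\begin{align*}
\lambda&=\min\big(\{\depth R\}\cup\{f(j)+(j-a)_+\mid 1\le j\le a+\ell\}\big),\\
\mu&=\min\big(\{f_\infty+\ell\}\cup\{f(j)\mid j\text{ exposed}\}\big).
\end{align*}

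\medskip
\noindent{\bf Theorem~\ref{bounds}.} {\it Let $R$ be a Noetherian local ring and let $I$ be a proper ideal. Then $\lambda\le\depth\G\le\mu$.}
\medskip

In the cases (A) and (B) one has $a=r-\ell$. Thus each term $f(j)+j-r+\ell$ in (\ref{old}) is replaced by $f(j)+(j-r+\ell)_+$, a gain of up to $r-\ell-1$. More generally, Theorem~\ref{red} expresses $a$ through reduction numbers for a class of ideals of arbitrary analytic deviation.

In Section 2 we ask whether more can be said from the same invariants. For the lower bound the answer is always no.

\medskip
\noindent{\bf Theorem~\ref{optimal}.} {\it Let $R$ be a Noetherian local ring, let $I$ be a proper ideal, and let $\max\{\gamma,\lambda\}\le D\le\depth\G$. Then there is a pair $(R',I')$ with the same $\depth R$, $\ell$, $\gamma$, $a$ and $f$, whose associated graded ring has depth $D$.}
\medskip

For equimultiple ideals in Cohen-Macaulay rings we have a complete classification. A {\it corner} of $f$ is a sequence of integers $n_0<\dots<n_\ell$, together with an index $p$ such that $n_p\ge1$ and
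\[
f(n_i)+i\ge f(n_p)+p\quad(i<p),\qquad f(n_i)+i\ge f(n_p)+p+2\quad(i>p).
\]

\noindent{\bf Theorem~\ref{class}.} {\it Let $g,e\ge0$ and $\gamma,a,D$ be integers, and let $f:\zz_{\ge1}\to\{0,\dots,e\}$ be eventually constant. Define $\lambda$, $\mu$ and corners using $\ell=g$ and $\depth R=g+e$. There is an equimultiple ideal of height $g$ in a Cohen-Macaulay local ring of dimension $g+e$, with invariants $\gamma,a,f$ and with $\depth\G=D$, if and only if
\begin{enumerate}
\item[(i)] $0\le\gamma\le g$ and $a\ge-g$, and moreover $a\ge1-\gamma$ when $\gamma<g$;
\item[(ii)] every corner with $n_0>a$ has $f(n_p)=e$;
\item[(iii)] $\max\{\gamma,\lambda\}\le D\le\min\{\gamma+e,\mu\}$.
\end{enumerate}}
\medskip

This gives the exact range of $\depth\G$ in case (A). It also describes the depth functions of equimultiple ideals with given $g$ and $a$. When these invariants are not fixed, every eventually constant function is a depth function, even in a polynomial ring \cite{HNTT}. Outside case (A), the reduction number and any fixed number of powers yield nothing beyond the trivial bound $\depth\G\ge\gamma$.

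\medskip
\noindent{\bf Theorem~\ref{fail}.} {\it Let $0\le\gamma\le g-2$, $r\ge2$, $e\ge0$ and $m\ge1$. There is an equimultiple ideal $I$ of height $g$ and reduction number $r$, in a Cohen-Macaulay local ring $R$ of dimension $g+e$, such that $R/I^j$ is Cohen-Macaulay for $j\le m$, while $\depth\G=\depth_{\G_+}\G=\gamma$.}
\medskip

The proofs rest on the module $\bigoplus R/I^n$, whose use in the study of $\G$ we take from Puthenpurakal \cite{P07,P26}, and on two constructions of Eisenbud and Schreyer \cite{ES}. Their pure resolutions give the obstructions, and their supernatural sheaves give the examples. The rings we construct are in general not reduced, and we make no claim of optimality among regular rings. For Cohen-Macaulay rings and positive analytic deviation, we prove that both bounds are attained when $f(j)\le\dim R-\ell$ for all $j\ge1$ (Corollary~\ref{dev}). We do not have a full classification in positive analytic deviation.

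\section{Main Results}

The following estimate holds for every ideal.

\begin{thm}\label{bounds}
Let $R$ be a Noetherian local ring and let $I$ be a proper ideal. Then $\lambda\le\depth\G\le\mu$.
\end{thm}

We need some notation and two lemmas. None of the invariants in the theorem changes on passing to $R[X]_{\m R[X]}$ or to the completion, so we assume that $k$ is infinite. Fix a minimal reduction $J=(x_1,\dots,x_\ell)$ of $I$. By \cite[3.2]{T87},
\begin{equation}\label{trung}
\max\{n\mid H^\ell_{\G_+}(\G)_n\neq0\}+\ell\ \le\ r_J(I)\ \le\ \reg\G\ \le\ a+\ell .
\end{equation}
For a prime $\p\supseteq I$ let $\G_\p=\G\otimes_RR_\p$. Then $a^*(\G_\p)\le a$, and $\gamma$ is the minimum of the numbers $\depth\G_\p$.

The polynomial ring $S=R[T_1,\dots,T_\ell]$ acts through $T_i\mapsto x_iu$ on $R[u,u^{-1}]$, on the Rees algebra $\R=R[Iu]$, on $\R'=R[Iu,u^{-1}]$, on $\G$, and on
\[
L=R[u,u^{-1}]/\R'=\bigoplus_{n\ge1}R/I^n.
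\]
For a graded $S$-module $M$ put $E^i(M)=\Ext^i_S(k,M)$, where $k=S/(\m,S_+)$. Since $\G$ is finite over $S$, its depth is the least $i$ with $E^i(\G)\ne0$. The module $k$ has a resolution by finite free modules generated in nonnegative degrees. Hence
\begin{equation}\label{van}
E^i(M)_n=0\ \text{ for all $i$, provided that } M_{n'}=0\text{ for all }n'\ge n.
\end{equation}
Part (1) of the next lemma is a form of \cite[Theorem 1.7]{P26}, which compares the projective dimensions of $L$ and $\G$ over a regular ring.

\begin{lemma}\label{key}
{\rm (1)} $\depth\G=\min\{i\mid E^i(L)\ne0\}$.

{\rm (2)} If $n>a$, then $\min\{i\mid E^i(L)_n\ne0\}=\depth R$. In particular $\depth\G\le\depth R$.
\end{lemma}

\begin{proof}
{\bf (1)} The sequence $0\to\G\to L(1)\to L\to0$ gives exact sequences
\begin{equation}\label{les}
E^{i-1}(L)_n\to E^i(\G)_n\to E^i(L)_{n+1}\to E^i(L)_n.
\end{equation}
If $E^{i-1}(L)=E^i(L)=0$, then $E^i(\G)=0$. Conversely, if $E^i(\G)=0$, then the last map is injective for every $n$. As $L$ vanishes in nonpositive degrees, $E^i(L)_n=0$ for $n\ll0$, and so $E^i(L)=0$.

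{\bf (2)} By (\ref{van}) and the spectral sequence
\begin{equation}\label{groth}
\Ext^p_S(k,H^q_{S_+}(\G))\Longrightarrow E^{p+q}(\G),
\end{equation}
we have $E^i(\G)_n=0$ for all $i$ and all $n>a$. The sequence $0\to\R'(1)\to\R'\to\G\to0$ then shows that $E^i(\R')_{n+1}\cong E^i(\R')_n$ for $n>a$. For $n\ge0$ we have $E^i(\R')_n\cong E^i(\R)_n$ by (\ref{van}). This is zero for $n\gg0$, because $\R$ is finite over $S$ and so $E^i(\R)$ has finite length. Therefore $E^i(\R')_n=0$ for all $i$ and all $n>a$, and $E^i(L)_n\cong E^i(R[u,u^{-1}])_n$ in these degrees.

A maximal $R$-sequence $y$ in $\m$ is regular on $R[u,u^{-1}]$ and annihilates $k$. So $E^i(R[u,u^{-1}])$ vanishes for $i<\depth R$. For $i=\depth R$ it is $\Hom_S(k,(R/(y))[u,u^{-1}])$, which contains the socle of $R/(y)$ in every degree.
\end{proof}

Let $W=S/\m S=k[T_1,\dots,T_\ell]$. By \cite[Theorem 0.1]{ES}, for any integers $n_0<\dots<n_\ell$ there is a graded $W$-module $V$ of finite length with a resolution
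\[
0\to W(-n_\ell)^{\beta_\ell}\to\dots\to W(-n_0)^{\beta_0}\to V\to0,\qquad\beta_p>0.
\]
Since $W=S\otimes_Rk$, we have $\Ext^q_S(W(-n),L)_0=\Ext_R^q(k,L_n)$. Hence there is a spectral sequence whose first page, in column $p$ and row $q$, and whose abutment are
\begin{equation}\label{ss}
\Ext^q_R(k,L_{n_p})^{\beta_p}\Longrightarrow\Ext_S^{p+q}(V,L)_0.
\end{equation}
Column $p$ begins exactly in total degree $f(n_p)+p$, and is zero if $n_p\le0$. When $n_p=n+p$ for all $p$ we use the Koszul complex, and then the abutment is $E^{p+q}(L)_n$.

\begin{lemma}\label{corner}
Let $n_0<\dots<n_\ell$, with the index $p$, be a corner of $f$. Then $\depth\G\le f(n_p)+p$. If $n_0>a$, then also $\depth R\le f(n_p)+p$.
\end{lemma}

\begin{proof}
Put $v=f(n_p)+p$, and consider the nonzero term of (\ref{ss}) in column $p$ and total degree $v$. The columns to its left vanish in total degree $v-1$, and those to its right vanish in total degree $v+1$. So this term survives, and $\Ext^v_S(V,L)_0\ne0$. The composition factors of $V$ have the form $k(-n)$ with $n\ge n_0$. Thus $E^v(L)_n\ne0$ for some $n\ge n_0$, and Lemma~\ref{key} applies.
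\end{proof}

\begin{proof}[Proof of Theorem~\ref{bounds}]
For the lower bound, we have to show that $E^i(L)_n=0$ for all $i<\lambda$ and all $n$. If $n>a$, this is Lemma~\ref{key}(2). If $n\le a$, use (\ref{ss}) with $n_p=n+p$. When column $p$ is nonzero, the index $j=n+p$ satisfies $1\le j\le a+\ell$ and $p\ge(j-a)_+$. So the column begins in total degree $f(j)+p\ge\lambda$, as required.

For every $j\ge1$, the sequence $1-\ell,\dots,-1,0,j$ is a corner with $p=\ell$. If $j$ is exposed, then $j,j+1,\dots,j+\ell$ is a corner with $p=0$. The upper bound now follows from Lemma~\ref{corner}.
\end{proof}

\begin{Remark}\label{rem}
If $\inf f<f_\infty$, then the last index at which $f$ attains its infimum is exposed. Hence $\mu\le\ell+\inf f$ in all cases. Also, since $a\le\rr-\gamma$, the theorem gives
\[
\depth\G\ge\min\big(\{\depth R\}\cup\{f(j)+(j-\rr+\gamma)_+\mid1\le j\le\rr+\ell-\gamma\}\big),
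\]
which improves (\ref{oldreg}). Finally, if the minimum defining $\lambda$ is attained at $j=a+\ell$, then the two bounds meet and $\depth\G=f(a+\ell)+\ell$. In case (A) with $r=2$ this contains \cite[1.3]{AGH}.
\end{Remark}

We next relate $a$ to reduction numbers. Formulas of this type for Cohen-Macaulay $\G$ go back to \cite{AHT}. The equimultiple case is known, see \cite{T87,Ma,Ho}, and our argument adapts the comparison of consecutive local cohomology modules of $\G$ used in \cite{Ma,Ho}.

\begin{thm}\label{red}
Let $R$ be a Cohen-Macaulay local ring with infinite residue field. Assume that $\depth\G_\p\ge\ell(I_\p)-1$ for all primes $\p\supseteq I$. Then
\[
a=\max\{r(I_\p)-\ell(I_\p)\mid\p\supseteq I\}.
\]
The maximum is attained at a prime with $\hgt\p=\ell(I_\p)$ or $\depth\G_\p=\ell(I_\p)-1$.
\end{thm}

\begin{proof}
By (\ref{trung}), $r(I_\p)-\ell(I_\p)\le a^*(\G_\p)\le a$ for every $\p$. Choose $\p$ minimal in the support of the finite $R$-module $\bigoplus_iH^i_{\G_+}(\G)_a$, and replace $R$ by $R_\p$. This does not change $a$, and the module now has finite length. Let $i\le\ell$ be the least integer with $H^i_{\G_+}(\G)_a\ne0$. By (\ref{van}) and (\ref{groth}),
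\[
E^i(\G)_a\cong\Hom_R(k,H^i_{\G_+}(\G)_a)\ne0.
\]
If $i\ge\dim R$, then $i=\ell=\dim R$. If $i<\dim R$, then $E^i(L)_{a+1}=0$ by Lemma~\ref{key}, and (\ref{les}) gives $E^{i-1}(L)\ne0$. So $\ell-1\le\depth\G\le i-1$, which forces $i=\ell$ and $\depth\G=\ell-1$. In both cases $i=\ell$, and (\ref{trung}) yields $a\le r(I)-\ell$.
\end{proof}

\begin{cor}\label{AB}
Let $R$ be a Cohen-Macaulay local ring with infinite residue field.
\begin{enumerate}
\item If $I$ is equimultiple and $\gamma\ge g-1$, then $a=r-g$.
\item If $I$ has analytic deviation one and $\gamma=g$, then
\[
a=\max\big(\{r-g-1\}\cup\{r(I_\p)-g\mid\p\supseteq I,\ \hgt\p=g\}\big).
\]
\end{enumerate}
In particular, in the cases {\rm (A)} and {\rm (B)},
\[
\depth\G\ge\min\big(\{\dim R\}\cup\{\depth R/I^j+(j-r+\ell)_+\mid1\le j\le r\}\big).
\]
\end{cor}

\begin{proof}
For all $\p\supseteq I$ we have $\depth\G_\p\ge\gamma\ge\ell-1$ and $g\le\ell(I_\p)\le\ell$, so Theorem~\ref{red} applies. If $\ell(I_\p)=\ell$, then minimal reductions of $I$ localize to minimal reductions, and $r(I_\p)\le r$. This proves (1). In (2), if the prime provided by Theorem~\ref{red} has $\ell(I_\p)=g$, then it has height $g$, because $\depth\G_\p\ge g$.
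\end{proof}

\begin{Example}
Let $R$ be Cohen-Macaulay of dimension $7$, and let $I$ be equimultiple with $g=\gamma=2$ and $r=6$, so that $a=4$. Suppose that $f=(5,5,5,5,4,3,3,\dots)$. The estimates (\ref{old}) and (\ref{oldreg}) give $\depth\G\ge2$ and $\depth\G\ge3$. Here $\lambda=\mu=5$, so in fact $\depth\G=5$. If instead $f$ is constantly $3$, then $\lambda=3$ and $\mu=5$. By Theorem~\ref{class} both functions occur, and for the second one each of the depths $3,4,5$ occurs.
\end{Example}

\section{Depth of $\G$ and its possible values}

In this section we construct ideals with prescribed invariants. Lemmas~\ref{ring} and \ref{filt} produce an ideal from a graded module, Lemma~\ref{block} produces a module from a complex, and Lemmas~\ref{super} and \ref{choose} supply the complexes.

Let $(A,\n)$ be a complete regular local ring of dimension $e$ with infinite residue field $k$. Fix integers $\ell,r\ge0$ and put
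\[
d=e+\ell,\qquad B=A[[x_1,\dots,x_\ell]],\qquad J=(x_1,\dots,x_\ell)B,\qquad P=\gr_J(B)=A[T_1,\dots,T_\ell].
\]
As before $W=k[T_1,\dots,T_\ell]$, and $J^i=B$ for $i\le0$. For a finite graded $P$-module, depth refers to $(\n,P_+)$, while grade and $a^*$ refer to $P_+$. The zero module has infinite depth and grade.

A {\it filtered module of level $r$} is a $B$-module $M$ with a filtration of the form
\[
M^{(n)}=\sum_\beta J^{n-m_\beta}w_\beta,
\]
where the finitely many elements $w_\beta$ generate $M$ and $0\le m_\beta\le r$. We write $B\langle i\rangle$ for $B$ with the filtration $J^{n-i}$. Its associated graded module is $P(-i)$, and $a^*(P(-i))=i-\ell$.

\begin{lemma}\label{ring}
Let $M$ be a filtered module of level $r$. There is a local ring $R$, finite over $B$, with an equimultiple ideal $I$ of height $\ell$ and reduction number $r$, having the following property. As a $B$-module filtered by the powers of $I$, the ring $R$ is the direct sum of $M$ and of modules $B\langle i\rangle$ with $0\le i\le r$, and each such $i$ occurs.
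\end{lemma}

\begin{proof}
Let $C=B[z]/(z^{r+1})$. Let $U$ be the direct sum of $M$ and the free $B$-module with basis $w_{\beta,i}$, $0\le i<m_\beta$. Put $w_{\beta,m_\beta}=w_\beta$. We make $U$ a $C$-module by setting $zM=0$ and $zw_{\beta,i}=w_{\beta,i+1}$ for $i<m_\beta$. Let $R=C\ltimes U$ be the idealization, and let $I=(J,z)R$. The elements $w_{\beta,0}$ generate $U$ over $C$, and so
\[
I^n=\bigoplus_{i=0}^rJ^{n-i}z^i\ \oplus\bigoplus_{\beta,\ i<m_\beta}J^{n-i}w_{\beta,i}\ \oplus\ M^{(n)}.
\]
This is the asserted decomposition. It shows that $I^{r+1}=JI^r$. Since $R_{\rm red}=B$, the ideal $I$ has height $\ell$, and so it is equimultiple with $r(I)\le r$. The special fiber ring of $I$ maps onto $W[z]/(z^{r+1})$, and every quotient of this ring by $\ell$ linear forms is nonzero in degree $r$. Hence $r(I)=r$.
\end{proof}

\begin{lemma}\label{filt}
Let $0\to K\to F\to N\to0$ be an exact sequence of finite graded $P$-modules with $F$ free. Assume that $F$ and $K$ are generated in degrees between $1$ and $r$. Then there is a filtered module $M_N$ of level $r$, free over $B$, such that $\gr M_N\cong K\oplus N(1)$, and such that $M_N/M_N^{(n)}$ is the direct sum of $N_n$ and a free $A$-module.
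\end{lemma}

\begin{proof}
Identify $T_i$ with $x_i$, and set
\[
M_N=F\otimes_PB=\prod_iF_i,\qquad M_N^{(n)}=K_n\oplus\prod_{i>n}F_i.
\]
This filtration is generated by the generators $w$ of $K$, placed in level $\deg w$, and the basis elements $w$ of $F$, placed in level $\deg w-1$. We have $M_N/M_N^{(n)}=N_n\oplus\bigoplus_{i<n}F_i$ and $M_N^{(n)}/M_N^{(n+1)}=K_n\oplus N_{n+1}$, and the last decomposition is compatible with the action of $P$.
\end{proof}

Apply Lemma~\ref{ring} to $M_N$. The resulting ring $R$ is free over $B$, hence Cohen-Macaulay of dimension $d$. The $P$-module $\G$ is the direct sum of $K$, $N(1)$ and a nonzero free module. Since $K$ is a syzygy of $N$, we get
\begin{equation}\label{inv}
\begin{gathered}
\depth R/I^n=\min\{e,\depth_AN_n\},\qquad\depth\G=\min\{d,\depth N\},\\
\depth_{\G_+}\G=\min\{\ell,\grade N\}.
\end{gathered}
\end{equation}

Fix $a\ge-\ell$ and let $r=a+\ell$. A {\it block} is a finite graded $P$-module $N$ such that all generators in its minimal free resolution have degrees between $1$ and $r$. For a block, both $a^*(N)$ and $a^*(K)$ are at most $a$. As $P(-r)$ is a summand of $\G$, the ideal obtained from a block has $a^*(\G)=a$.

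For a complex $X$ of graded $W$-modules, indexed cohomologically, we put
\[
\inf X_n=\inf\{i\mid H^i(X)_n\ne0\},\qquad\delta(X)=\inf\{i\mid\Ext^i_P(k,X)\ne0\}.
\]
We call $X$ {\it admissible} if its total cohomology is finitely generated and lies in cohomological degrees $\ge0$ and internal degrees $\ge1$, and if $\Ext^i_P(k,X)_n=0$ for all $i$ and all $n>a$.

\begin{lemma}\label{block}
For every admissible complex $X$ there is a block $N$ such that
\begin{gather*}
\min\{e,\depth_AN_n\}=\min\{e,\inf X_n\}\quad\text{for all }n,\\
\min\{d,\depth N\}=\min\{d,\delta(X)\},\qquad\grade N\ge\min\{\ell,\delta(X)\}.
\end{gather*}
\end{lemma}

\begin{proof}
Let $Y$ be the minimal graded free resolution of $X$ over $P$. It is a bounded complex of finite free modules generated in degrees $\ge1$. The self-duality of the Koszul complex resolving $k$ gives
\[
\Ext^i_P(k,X)_n\cong(Y^{i-d}\otimes_Pk)_{n+\ell}.
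\]
Thus all generators of $Y$ have degree at most $a+\ell$, and the first nonzero term of $Y$ is $Y^{\delta(X)-d}$. Let $N=\coker(Y^{-1}\to Y^0)$. Since $Y$ is exact in negative degrees, $Y^{\le0}$ is the minimal resolution of $N$. So $N$ is a block. It has projective dimension $d-\delta(X)$ if $\delta(X)<d$, and is free otherwise. This proves the formula for $\depth N$.

Consider the exact sequence $0\to Y_n^{\ge1}\to Y_n\to Y^{\le0}_n\to0$ of complexes of free $A$-modules. The local cohomology of the first complex with support in $\n$ vanishes in degrees $\le e$. The cohomology of the second is annihilated by $\n$. Hence $H^i_\n(N_n)\cong H^i(X)_n$ for $i<e$, which proves the first formula.

Finally, $\grade N$ is the minimum of the depths of $N$ at the primes $(\p,P_+)$, where $\p\in\operatorname{Spec}A$. If $\p\ne\n$, then $Y\otimes_AA_\p$ is split exact. So $N\otimes_A A_\p$ is projective, and its depth at $(\p,P_+)$ is at least $\ell$. At $\p=\n$ the depth is at least $\min\{d,\delta(X)\}$.
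\end{proof}

The sheaves in the next proof are the supernatural sheaves of \cite{ES}.

\begin{lemma}\label{super}
Let $Z\subset\zz$ have at most $\ell-1$ elements, let $b\in\zz\setminus Z$, and let $h\ge0$. Put $\sigma(n)=h+|Z\cap(n,\infty)|$. There is a complex $X$ of graded $W$-modules with finitely generated cohomology such that:
\begin{enumerate}
\item $H^i(X)_n\ne0$ if and only if $n>b$, $n\notin Z$ and $i=\sigma(n)$;
\item $\Ext^i_P(k,X)_n=0$ for all $n>b$, and $\delta(X)=\sigma(b)+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $Z=\{z_1,\dots,z_s\}$. Multiplication of binary linear forms gives a finite map $\pi:(\pp^1_k)^s\to\pp_k^s\subseteq\pp_k^{\ell-1}$ with $\pi^*\calo(1)=\calo(1,\dots,1)$. Let $\mathcal F=\pi_*\calo(-z_1-1,\dots,-z_s-1)$. By the K\"unneth formula, $H^i(\mathcal F(n))\ne0$ if and only if $n\notin Z$ and $i=|Z\cap(n,\infty)|$.

Let $\check C$ be the \v Cech complex of $\bigoplus_{n\in\zz}\mathcal F(n)$ for the standard cover, shifted to begin in cohomological degree $h$. Let $X$ be its subcomplex in internal degrees $>b$. Then (1) holds, and the cohomology is finitely generated by Serre's theorems.

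Each term of $\check C$ is a finite sum of modules on which some $T_i$ acts bijectively. Hence $\Ext^i_P(k,\check C)=0$ for all $i$, and $\Ext^i_P(k,X)\cong\Ext^{i-1}_P(k,\check C/X)$. The complex $\check C/X$ lives in internal degrees $\le b$, so these modules vanish in degrees $>b$. Since $\sigma$ is nonincreasing, the first nonzero cohomology of $\check C/X$ is $H^{\sigma(b)}$. Its component of degree $b$ is nonzero and is annihilated by $(\n,P_+)$. Therefore $\delta(X)=\sigma(b)+1$.
\end{proof}

Now let $f$ be any eventually constant function from the positive to the nonnegative integers, extended by $f(j)=\infty$ for $j\le0$. Define $\mu$ and corners as in the introduction. We say that a complex $X$ {\it touches $f$ at $j$} if $\inf X_n\ge f(n)$ for all $n$, with equality for $n=j$.

\begin{lemma}\label{choose}
Let $j\ge1$.
\begin{enumerate}
\item If $f(j)+(j-a)_+\le\delta\le\max\{\mu,f(j)\}$, then there is an admissible complex $X$ touching $f$ at $j$ with $\delta(X)=\delta$.
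\item If $j>a$ and no corner has $n_0>a$ and $n_p=j$, then there is an admissible complex $X$ touching $f$ at $j$ with $\delta(X)\ge\mu$. If $f$ is constant on $[j,\infty)$, then $X$ touches $f$ at every $n\ge j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $c=f(j)$.

{\bf (1)} If $\delta=c$, then $j\le a$, and we take the module $k(-j)$ placed in cohomological degree $c$. Otherwise $c<\delta\le\mu$, so no index $n$ with $f(n)\le c$ is exposed. We can therefore choose $j=j_0<j_1<j_2<\cdots$ with
\[
f(j_{s+1})\le f(j_s)-(j_{s+1}-j_s-1)\qquad\text{for all }s\ge0.
\]
Let $Z_+$ be the set of integers greater than $j$ that are not among the $j_s$. Then
\begin{equation}\label{forward}
f(n)\le c-|Z_+\cap(j,n)|\qquad\text{for }n\ge j,\ n\notin Z_+.
\end{equation}
So $Z_+$ is finite, and $h:=c-|Z_+|\ge f_\infty\ge0$. Let $b=j-(\delta-c)$ and $Z=Z_+\cup\{b+1,\dots,j-1\}$. Then $b\le a$, and
\[
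|Z|=\delta-h-1\le\mu-f_\infty-1\le\ell-1.
\]
Take $X$ from Lemma~\ref{super}. If $n>b$ and $n\notin Z$, then $n\ge j$, and $\sigma(n)$ is the right side of (\ref{forward}). Hence $X$ is admissible and touches $f$ at $j$. Moreover $\delta(X)=h+|Z|+1=\delta$.

{\bf (2)} We define two sets recursively. For $n=j+1,j+2,\dots$, put $n$ into $Z_+$ if $f(n)>c-|Z_+\cap(j,n)|$. For $n=j-1,j-2,\dots,a+1$, put $n$ into $Z_-$ if $f(n)>c+|Z_-\cap(n,j)|$.

Suppose that $|Z_+|+|Z_-|\ge\ell$. For a suitable $p$, we can take the $p$ largest elements of $Z_-$, then $j$, then the $\ell-p$ smallest elements of $Z_+$. This gives a sequence $a<n_0<\dots<n_\ell$ with $n_p=j$, $f(n_{p-i})\ge c+i$ and $f(n_{p+i})\ge c-i+2$ for $i\ge1$. Such a sequence is a corner, contrary to the assumption. Thus $w:=\ell-1-|Z_+|-|Z_-|\ge0$.

By construction (\ref{forward}) holds, so again $h:=c-|Z_+|\ge f_\infty$. Apply Lemma~\ref{super} with $b=a-w$ and
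\[
Z=Z_+\cup Z_-\cup\{b+1,\dots,a\}.
\]
If $n>b$ and $n\notin Z$, then $n>a$. For such $n$, the number $\sigma(n)$ equals $c-|Z_+\cap(j,n)|$ when $n\ge j$, and $c+|Z_-\cap(n,j)|$ when $n<j$. In both cases $\sigma(n)\ge f(n)$, and in particular $n\ge1$. So $X$ is admissible and touches $f$ at $j$. Since $|Z|=\ell-1$, we have $\delta(X)=h+\ell\ge f_\infty+\ell\ge\mu$. If $f$ is constant on $[j,\infty)$, then $Z_+=\emptyset$ and $\sigma(n)=c$ for all $n\ge j$.
\end{proof}

We can now prove the remaining theorems of the introduction.

\begin{thm}\label{optimal}
Let $R$ be a Noetherian local ring, let $I$ be a proper ideal, and let $\max\{\gamma,\lambda\}\le D\le\depth\G$. Then there is a pair $(R',I')$ with the same $\depth R$, $\ell$, $\gamma$, $a$ and $f$, whose associated graded ring has depth $D$.
\end{thm}

\begin{proof}
We may assume that $D<\depth\G$ and that $R$ is complete with infinite residue field. Choose a surjection $A\to R$ from a complete regular local ring, so that $f(j)\le e$ for $j\ge1$. Extend it to $B$ by sending the $x_i$ to generators of a minimal reduction of $I$. By (\ref{trung}), the $I$-adic filtration makes $R$ a filtered module of level $r=a+\ell$.

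Since $\lambda\le D<\depth\G\le\depth R$, we have $\lambda=f(j)+(j-a)_+$ for some $j$. Also $D\le\mu$ by Theorem~\ref{bounds}. By Lemmas~\ref{choose}(1) and \ref{block} there is a block $N$ with
\[
\depth N=D,\qquad\grade N\ge\min\{\ell,D\}\ge\gamma,\qquad\depth_AN_n\ge f(n)\quad(n\ge1).
\]
Let $(R',I')$ be obtained by applying Lemma~\ref{ring} to $R\oplus M_N$. Then $R'$ is the direct sum of $R$ and a free $B$-module, so $\depth R'=\depth R$. The ring $R'/I'^n$ is the direct sum of $R/I^n$, $N_n$ and a free $A$-module, so its depth is $f(n)$. The associated graded ring of $I'$ is the direct sum of $\G$, $K$, $N(1)$ and a free $P$-module generated in degrees $\le r$. It therefore has depth $D$, grade $\gamma$ and $a^*$-invariant $a$.
\end{proof}

\begin{thm}\label{class}
Let $g,e\ge0$ and $\gamma,a,D$ be integers, and let $f:\zz_{\ge1}\to\{0,\dots,e\}$ be eventually constant. Define $\lambda$, $\mu$ and corners using $\ell=g$ and $\depth R=g+e$. There is an equimultiple ideal of height $g$ in a Cohen-Macaulay local ring of dimension $g+e$, with invariants $\gamma,a,f$ and with $\depth\G=D$, if and only if
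\begin{enumerate}
\item[(i)] $0\le\gamma\le g$ and $a\ge-g$, and moreover $a\ge1-\gamma$ when $\gamma<g$;
\item[(ii)] every corner with $n_0>a$ has $f(n_p)=e$;
\item[(iii)] $\max\{\gamma,\lambda\}\le D\le\min\{\gamma+e,\mu\}$.
\end{enumerate}
\end{thm}

\begin{proof}
Suppose that the ideal exists. Clearly $0\le\gamma\le g$, and $a\ge-g$ by (\ref{trung}). If $\gamma<g$, choose $\p\supseteq I$ with $\depth\G_\p=\gamma$. Since $\depth R_\p\ge g>\gamma$, Theorem~\ref{bounds} applied to $I_\p$ gives $\gamma\ge1-a^*(\G_\p)\ge1-a$. This proves (i). A corner with $n_0>a$ has $f(n_p)+p\ge e+g$ by Lemma~\ref{corner}, and (ii) follows. Condition (iii) is Theorem~\ref{bounds}, together with the standard inequalities $\gamma\le\depth\G\le\gamma+\dim\G/\G_+$.

Conversely, assume (i)--(iii). Let $A=k[[y_1,\dots,y_e]]$ with $k$ an infinite field, and let $\ell=g$ and $r=a+g$. Choose $j^*>\max\{a,0\}$ such that $f$ is constant on $[j^*,\infty)$. Let $N$ be the direct sum of the following blocks, where complexes are converted into blocks by Lemma~\ref{block}.
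\begin{enumerate}
\item[(a)] For each $j$ with $1\le j\le j^*$ and $f(j)<e$, a complex touching $f$ at $j$ with $\delta(X)\ge\mu$. If $j\le a$, we use Lemma~\ref{choose}(1) with $\delta=\max\{\mu,f(j)\}$. If $j>a$, we use Lemma~\ref{choose}(2), which applies by (ii).
\item[(b)] If $D<d$, a complex touching $f$ at some index, with $\delta(X)=D$. It exists by Lemma~\ref{choose}(1), since $\lambda\le D<d$ implies that $\lambda=f(j)+(j-a)_+$ for some $j$, and since $D\le\mu$.
\item[(c)] If $\gamma<g$, the module $(P/(T_{\gamma+1},\dots,T_g))(-1)$. Its resolution is generated in degrees $1,\dots,1+g-\gamma$, so it is a block by (i). It has grade $\gamma$ and depth $\gamma+e\ge D$, and its components are free over $A$.
\end{enumerate}
Every summand has depth at least $D$ and grade at least $\gamma$, and its $n$th component has depth at least $f(n)$. By (a), we have $\min\{e,\depth_AN_n\}=f(n)$ for all $n\ge1$; the indices $n\ge j^*$ are all covered by the block for $j^*$. By (b), $\min\{d,\depth N\}=D$. By (c), $\min\{g,\grade N\}=\gamma$. In view of (\ref{inv}), the ideal attached to $N$ by Lemmas~\ref{filt} and \ref{ring} has the required invariants.
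\end{proof}

The same examples can be moved to any analytic deviation.

\begin{cor}\label{dev}
Let $R$ be a Cohen-Macaulay local ring of dimension $d$, and let $I$ be an ideal with $f(j)\le d-\ell$ for all $j\ge1$. For every $D$ with $\lambda\le D\le\mu$ there is an ideal in a Cohen-Macaulay local ring, with the same $d,g,\ell,a$ and $f$, whose associated graded ring $\G'$ satisfies $\depth\G'=D$ and $\depth_{\G'_+}\G'=\min\{g,D\}$.
\end{cor}

\begin{proof}
Put $e=d-\ell$ and $\gamma_1=\min\{D,\ell\}$. The conditions of Theorem~\ref{class} hold with $\ell,\gamma_1$ in place of $g,\gamma$. Indeed, (ii) follows from Lemma~\ref{corner}, and (iii) from $D\le\mu\le e+\ell$. For (i), note that if $\gamma_1<\ell$ then $\lambda\le D<d$, and so $\gamma_1=D\ge1-a$.

Let $(R_1,I_1)$ be the pair constructed in the proof of that theorem, except that we add a summand $B\langle0\rangle$ to $M_N$ before applying Lemma~\ref{ring}. Then $R_1=B\oplus\q$, where $\q=zC\oplus U$ is an ideal. The filtered module $\q$ has $B\langle0\rangle$ and $B\langle r\rangle$ as summands, so it has the same invariants as $R_1$. With $s=\ell-g$, set
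\[
B'=B[[v_1,\dots,v_s]]/(x_1v_1,\dots,x_sv_s),\qquad R'=B'\oplus\q,\qquad I'=(J,z)R',
\]
where $v_i\q=0$. Then $R'$ is Cohen-Macaulay of dimension $d$, the ideal $I'$ has height $g$ and analytic spread $\ell$, and $I'^n=J^nB'\oplus(I_1^n\cap\q)$. The ring $B'/J^nB'$ is flat over $A$, so its depth is at least $e$. The ring
\[
\gr_{JB'}(B')=A[[v_1,\dots,v_s]][T_1,\dots,T_\ell]/(T_1v_1,\dots,T_sv_s)
\]
is Cohen-Macaulay, and its irrelevant ideal has grade $g$. Its Koszul resolution shows that its $a^*$-invariant is at most $s-\ell=-g$. Finally $-g\le a$, by (\ref{trung}) applied to the localization of $I$ at a prime of height $g$. The assertions follow from the decomposition of $I'^n$.
\end{proof}

It remains to show that $a$ cannot be replaced by $r-g$ once $\gamma\le g-2$.

\begin{thm}\label{fail}
Let $0\le\gamma\le g-2$, $r\ge2$, $e\ge0$ and $m\ge1$. There is an equimultiple ideal $I$ of height $g$ and reduction number $r$, in a Cohen-Macaulay local ring $R$ of dimension $g+e$, such that $R/I^j$ is Cohen-Macaulay for $j\le m$, while $\depth\G=\depth_{\G_+}\G=\gamma$.
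\end{thm}

\begin{proof}
Let $A=k[[y_1,\dots,y_e]]$ and $\ell=g$. On $\pp^1_A=\operatorname{Proj}A[T_1,T_2]$ consider the extension
\[
0\to\calo(-m-3)\to\mathcal V\to\calo(-m-1)^e\to0
\]
with class $(y_1,\dots,y_e)\in H^1(\calo(-2))^e=A^e$. Put $N'=\bigoplus_{n\ge1}H^1(\mathcal V(n))$. For $1\le n\le m$, the component $N'_n$ is an extension of free $A$-modules, hence free. Furthermore $N'_{m+1}=A/(y_1,\dots,y_e)=k$, and $N'_n=0$ for $n>m+1$.

The Koszul sequence $0\to\mathcal V(n-2)\to\mathcal V(n-1)^2\to\mathcal V(n)\to0$ gives an exact sequence
\[
H^1(\mathcal V(n-2))\to H^1(\mathcal V(n-1))^2\to H^1(\mathcal V(n))\to0.
\]
Hence the Koszul homology $H_0(T_1,T_2;N')$ is concentrated in degree $1$, and $H_1(T_1,T_2;N')$ in degree $2$. Since $N'_1$ is free over $A$, it follows that $N'$ has a presentation over $A[T_1,T_2]$ with generators in degree $1$ and relations in degree $2$.

Let $N=N'\otimes_AA[T_3,\dots,T_{\gamma+2}]$, with $T_{\gamma+3},\dots,T_g$ acting as zero. This $P$-module again has generators in degree $1$ and relations in degree $2$, and $N_n$ is free over $A$ for $n\le m$. The elements $T_3,\dots,T_{\gamma+2}$ form a regular sequence on $N$. The quotient is $N'$, whose socle contains $N'_{m+1}=k$. Thus $\depth N=\grade N=\gamma$. Now apply Lemmas~\ref{filt} and \ref{ring} with the given $r$, and use (\ref{inv}).
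\end{proof}

\begin{Remark}
In these examples $t=e-r+1$ as soon as $m\ge r$, and $e$ is arbitrary. So the failure of (\ref{old}) for $\gamma\le g-2$ is unbounded, already for $g=r=2$. The restriction $r\ge2$ loses nothing: an equimultiple ideal with $r\le1$ in a Cohen-Macaulay ring has $\gamma=g$, by the criterion of Valabrega and Valla \cite{VV}.
\end{Remark}

\end{document}
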